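# A rigorous normal form for pulse trains in excitable media

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a normal form for $N$ pulses on a long ring near the saddle-node of the isolated pulse, starting from a general reaction-diffusion system whose inhibitors need not diffuse. The normal form is the flow on an attracting invariant manifold. Its error is bounded and its coefficients are integrals over the isolated pulse. It extends the phenomenological equation of Gottwald and Kramer by the dynamics of the pulse spacings, and this changes the bifurcations. At large wavelength there is no symmetry breaking pitchfork, and trains of repelling pulses lose stability in a Hopf bifurcation with wavenumber $2\pi/N$. A single dimensionless number $G$ decides its character: it is subcritical for $G(G+1)>0$ and supercritical for $-1<G<0$. We construct excitable media which realize every nonzero value of $G$.

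**A pulse in an excitable medium stops propagating when the excitability becomes too low. A train of pulses usually fails earlier, since each pulse enters a medium which has not fully recovered. This failure has been modelled by equations for the pulse amplitudes, with coefficients fitted to simulations. Here we obtain the governing equations from the partial differential equation itself. A weakened pulse falls behind and meets a better recovered medium, so that near failure a pulse train behaves like a line of cars on a circular road. We determine when the train begins to oscillate and whether the small oscillations are stable.**

## 1 Introduction

Propagation failure of an isolated pulse is typically a saddle-node bifurcation. Gottwald and Kramer [1] proposed to describe wave trains near this point by
$$\dot X_j=-\hat\mu-gX_j^2-\hat\beta\,\big(\hat\gamma+X_{j+1}(t-\tau)+\gamma_1X_j\big).\tag{1}$$
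Here $X_j$ is the deviation of the amplitude or velocity of pulse $j$ from its critical value, and pulse $j+1$ runs ahead of pulse $j$. Equation (1) predicts that a train first loses stability in a stationary pitchfork bifurcation with alternating pulses. Gottwald [2] later showed that the Hopf bifurcation of (1) is always subcritical. Both papers leave open the derivation of the normal form from a partial differential equation, and [1] asks whether subcriticality is generic or depends on the model.

We show that on a long ring the positions $p_j$ and velocity deviations $X_j$ obey, up to controlled errors,
$$\dot p_j=X_j,\qquad \dot X_j=-\alpha\mu-gX_j^2-\beta e^{-k(p_{j+1}-p_j)}\,(1+k\tau X_{j+1}).\tag{2}$$
Freezing the spacings gives an equation of the type (1). For $N\ge2$, however, the variation of the spacings is a leading-order effect. We use (2) to find the first instability of an $N$-pulse train and its criticality for every $N\geq 2$.

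The interaction of pulses with a simple translational eigenvalue is well understood [3,4,5], as is the spectrum of the corresponding long wave trains [6]. These results do not apply at the saddle-node, where this eigenvalue becomes a Jordan block. The closest reductions that we know treat pulses near a bifurcation of a *standing* pulse: a saddle-node in [7], a drift bifurcation in [8], and a drift-Hopf point in [9]. We take from this line of work the idea of attaching an internal amplitude to each pulse. For nearly homogeneous oscillations, a sideband instability is known to precede the saddle-node [10]. The linearization of (2) is, at leading order, that of the optimal velocity traffic model [11], whose Hopf bifurcation was analyzed in [12]. The quadratic drag in (2) leads to a different nonlinear problem.

Section 2 states the assumptions on the medium. In Section 3 we derive the normal form (Theorem 1), and in Section 4 we determine its bifurcations (Theorem 2). Section 5 relates its parameters to those of (1) and constructs media with prescribed $G=g/k$ (Theorem 3). Section 6 discusses the scope of the results.

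## 2 One-dimensional excitable media

We consider
$$\partial_tU=DU_{xx}+F(U,\mu),\qquad U\in\mathbb R^d,\tag{3}$$
where $F$ is smooth, $F(0,\mu)=0$, and $D$ is diagonal with nonnegative entries. At $\mu=0$ let there be a pulse $Q(\xi)$, $\xi=x-c_0t$, with $c_0>0$ and $Q(\pm\infty)=0$. We work in this moving frame and put
$$A=D\partial_\xi^2+c_0\partial_\xi,\qquad \mathcal L=A+F_U(Q,0).$$
Norms are $H^1$ norms, and $\langle f,h\rangle=\int_{\mathbb R}f\cdot h\,d\xi$.

The first assumption is that the refractory tail is the most slowly decaying part of the pulse.

**(H1)** The polynomial $\det(D\nu^2+c_0\nu+F_U(0,0))$ has a simple root $k>0$. All other roots satisfy $|\mathrm{Re}\,\nu|>3k/2$.

The second is that an otherwise stable pulse is at its saddle-node.

**(H2)** Zero is an isolated eigenvalue of $\mathcal L$ of geometric multiplicity one and algebraic multiplicity two. Its spectral projection $\Pi$ satisfies $\|e^{t\mathcal L}(1-\Pi)\|\le Ce^{-\sigma t}$ for some $\sigma\in(0,1]$.

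Let $\phi_0=-Q'$ and $\mathcal L\phi_1=\phi_0$. One may think of $\phi_1$ as the derivative of the profile with respect to its speed. Write $\Pi=\sum_{i=0}^1\phi_i\langle\psi_i,\cdot\rangle$, so that $\mathcal L^*\psi_1=0$ and $\mathcal L^*\psi_0=\psi_1$.

Fix $k'\in(3k/2,2k)$ smaller than $|\mathrm{Re}\,\nu|$ for all the other roots. Let $k_c$ be the derivative of the root $k$ with respect to the speed. Standard asymptotics at a hyperbolic equilibrium [13] give a vector $\mathbf e$ such that
$$\begin{aligned}
&Q=\mathbf e\,e^{k\xi}+O(e^{k'\xi}),\quad \phi_1=k_c\,\xi\,\mathbf e\,e^{k\xi}+O(e^{k\xi})&&(\xi\to-\infty),\\
&Q,\ \phi_1=O(e^{-k'\xi})&&(\xi\to+\infty),\\
&\psi_1=O(e^{-k|\xi|}),\quad\psi_0=O(|\xi|e^{-k|\xi|})&&(|\xi|\to\infty).
\end{aligned}\tag{4}$$
These expansions may be differentiated. The resonant term in $\phi_1$ is found by differentiating the linear tail solution with respect to the speed.

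We define
$$\begin{aligned}
\alpha&=-\langle\psi_1,F_\mu(Q,0)\rangle,\\
g&=-\langle\psi_1,\phi_1'+\tfrac12F_{UU}(Q,0)(\phi_1,\phi_1)\rangle,\\
\beta&=-\langle\psi_1,[F_U(Q,0)-F_U(0,0)]\,\mathbf e\,e^{k\xi}\rangle,
\end{aligned}\tag{5}$$
and assume nondegeneracy.

**(H3)** The numbers $\alpha$, $g$ and $\beta$ are nonzero.

## 3 The normal form

We place $N$ pulses on a ring of length $NL$, with $N$ fixed and $L$ large. Functions on the ring are regarded as periodic functions on $\mathbb R$, with $p_{j+N}=p_j+NL$ and $X_{j+N}=X_j$. Set
$$\delta=\sqrt{k|\beta|}\;e^{-kL/2},\qquad \tau=-\frac{k_c}{k}L,\qquad G=\frac gk,$$
and scale
$$p_j=jL+\frac{q_j}k,\qquad X_j=\frac{\delta s_j}k,\qquad \alpha\mu=-\frac{\delta^2m}k.$$
Let $r_j=q_{j+1}-q_j$ and $y=(q,s,m)$. Let $\Omega_K$ be the set where all of $|r_j|,|s_j|,|m|$ are at most $K$, for an arbitrary fixed $K$.

All estimates below are uniform for $y\in\Omega_{K+2}$ and large $L$. They also hold for any fixed number of derivatives in $y$, and the pointwise estimates hold for derivatives in $\xi$. Indeed, $\partial_{q_j}$ only differentiates a profile in (4), $\partial_{s_j}$ and $\partial_m$ carry factors $\delta$ and $\delta^2$, and the remainders are Taylor remainders in integral form.

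### 3.1 Interaction with the preceding pulse

Write $f^j=f(\cdot-p_j)$ and
$$V_j=Q^j+X_j\phi_1^j,\qquad V=\sum_{j\in\mathbb Z}V_j,\qquad T_j=\sum_{l>j}V_l.$$
The derivatives of $V_j$ with respect to $p_j$ and $X_j$ are
$$\hat\phi_{0j}=\phi_0^j-X_j(\phi_1')^j,\qquad \hat\phi_{1j}=\phi_1^j.$$
The residual of the ansatz $V$ with $\dot p_j=X_j$ and $\dot X_j=0$ is
$$R=AV+F(V,\mu)-\sum_jX_j\hat\phi_{0j}.$$
The equations for $Q$ and $\phi_1$, together with a telescoping sum, give $R=\sum_j(S_j+I_j)$, where
$$\begin{aligned}
S_j&=F(V_j,\mu)-F(Q^j,0)-X_jF_U(Q^j,0)\phi_1^j+X_j^2(\phi_1')^j,\\
I_j&=F(V_j+T_j,\mu)-F(V_j,\mu)-F(T_j,\mu).
\end{aligned}$$

Put $\eta=\xi-p_j$, $\rho(\eta)=\min(e^{(k-\delta)\eta},e^{-k'\eta})$ and $\kappa=k'-k\in(k/2,k)$. From (4) and $\delta L\to0$ we have
$$|V_j|\le C\rho,\qquad |T_j|\le C\min\big(1,\delta^2e^{(k-\delta)\eta}\big).$$
Since $|I_j|\le C|V_j||T_j|$, it follows that
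$$|S_j|+|I_j|\le C\delta^2e^{-\kappa|\eta|}.$$
Hence $\|R\|=O(\delta^2)$. Moreover, the terms of $R$ with index $l\ne j$ contribute only $O(\delta^2e^{-\kappa L})=O(\delta^3)$ to $\langle\psi_1^j,R\rangle$.

Taylor expansion gives
$$\langle\psi_1^j,S_j\rangle=-\alpha\mu-gX_j^2+O(\delta^3).$$
For the interaction we write
$$\begin{aligned}
I_j&=\int_0^1[F_U(V_j+tT_j,\mu)-F_U(tT_j,\mu)]\,T_j\,dt\\
&=[F_U(Q^j,0)-F_U(0,0)]\,T_j+O\big(\rho|T_j|^2+\delta(1+|\eta|)\rho|T_j|\big).
\end{aligned}$$
By (4) and $k'>3k/2$, we have for all real $\eta$
$$T_j=e^{-k(p_{j+1}-p_j)}(1+k\tau X_{j+1})\,\mathbf e\,e^{k\eta}+O\big(\delta^3(1+e^{k'\eta})\big).$$
Both error terms contribute $O(\delta^3)$ after pairing with $\psi_1^j$, because $|\psi_1|\rho\le Ce^{-(k+k')\eta}$ for $\eta>0$. We obtain
$$\langle\psi_1^j,R\rangle=-\alpha\mu-gX_j^2-\beta e^{-k(p_{j+1}-p_j)}(1+k\tau X_{j+1})+O(\delta^3).\tag{6}$$

### 3.2 Separation of slow and fast variables

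We write $U=V+w$. We do not translate $w$, since translation is not smooth on $H^1$ and the non-diffusing components provide no smoothing.

Choose a cut-off $\chi(r,s,m)$ which equals one on $\Omega_K$, vanishes outside $\Omega_{K+1}$, and is invariant under cyclic relabelling. Consider
$$\begin{aligned}
\dot p_j&=\chi\,(X_j+a_{0j}),\qquad \dot X_j=\chi\,a_{1j},\qquad\dot\mu=0,\\
\dot w&=Aw+F(V+w,\mu)-F(V,\mu)+R-\sum_{i,j}a_{ij}\hat\phi_{ij}.
\end{aligned}\tag{7}$$
As long as $y\in\Omega_K$, the function $V+w$ solves (3), whatever the $a_{ij}$ are.

We fix the $a_{ij}$ by requiring that $w_{ij}=\langle\psi_i^j,w\rangle$ satisfy $\dot w_{ij}=-w_{ij}$. This is constraint stabilization in the sense of Baumgarte [14]. It amounts to the linear system
$$\begin{aligned}
\sum_{i',l}\langle\psi_i^j,\hat\phi_{i'l}\rangle a_{i'l}+\chi a_{0j}\langle(\psi_i')^j,w\rangle
={}&w_{ij}+\langle A^*\psi_i^j,w\rangle-\chi X_j\langle(\psi_i')^j,w\rangle\\
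&+\langle\psi_i^j,F(V+w,\mu)-F(V,\mu)+R\rangle.
\end{aligned}$$

Let $w=\delta^2W$, with $W$ in a ball of fixed radius. By (4), the matrix of this system is the identity up to $O(\delta)$, and $[F_U(V,\mu)-F_U(Q^j,0)]^T\psi_i^j=O(\delta)$ in $L^1$. Using $\mathcal L^*\psi_0=\psi_1$ and $\mathcal L^*\psi_1=0$, we find
$$\begin{aligned}
a_{0j}&=w_{0j}+w_{1j}+\langle\psi_0^j,R\rangle+O(\delta^3),\\
a_{1j}&=w_{1j}+\langle\psi_1^j,R\rangle+O(\delta^3).
\end{aligned}\tag{8}$$
Thus (7) becomes
$$\dot y=O(\delta),\qquad \dot W=(A+B(q))W+h(y)+O(\delta),\tag{9}$$
where $h=O(1)$ and
$$B(q)W=F_U\Big(\sum_jQ^j,0\Big)W-\sum_j\Big[\langle\psi_0^j+\psi_1^j,W\rangle\phi_0^j+\langle\psi_1^j,W\rangle\phi_1^j\Big].$$
The operator $A$ generates a contraction semigroup on $H^1$. All other terms in (9) are smooth in $(y,W)$, and the stated bounds hold for their derivatives as well.

We claim that for a suitable $t_0$ and all large $L$,
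$$\|e^{t_0(A+B(q))}\|\le\tfrac14.\tag{10}$$
Take smooth functions $\vartheta_j=\vartheta((\xi-p_0)/L-j)$ with $\sum_j\vartheta_j^2=1$, where $\vartheta=1$ on $[-\frac13,\frac13]$ and $\vartheta=0$ outside $[-\frac23,\frac23]$. Then
$$\|W\|^2=(1+O(L^{-1}))\sum_{j=1}^N\|\vartheta_jW\|_{H^1(\mathbb R)}^2.$$

Let $\dot W=(A+B(q))W$ with $q$ frozen. Then $\vartheta_jW$ solves an equation on the line whose linear part is the translate by $p_j$ of $\mathcal L(1-\Pi)-\Pi$. By (H2), the semigroup of this operator is bounded by $Ce^{-\sigma t}$.

The forcing in this equation consists of the commutator $-2D\vartheta_j'W_\xi-(D\vartheta_j''+c_0\vartheta_j')W$ and of tail terms which are exponentially small in $L$. Its norm is at most $CL^{-1}(\|W\|+\|DW\|_{H^2})$. Smoothing in the diffusing components gives $\|DW(t)\|_{H^2}\le C(t_0)t^{-1/2}\|W(0)\|$ on $(0,t_0]$. Duhamel's formula therefore yields
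$$\|W(t_0)\|\le\big(Ce^{-\sigma t_0}+C(t_0)L^{-1}\big)\|W(0)\|.$$
Choosing first $t_0$ and then $L$ large proves (10).

### 3.3 The invariant manifold

We now apply the classical graph transform [15], keeping track of uniformity in $L$. Fix an integer $n\ge6$. By (9), the time-$t_0$ map $\Psi$ has the form
$$y_1=y+O(\delta),\qquad W_1=e^{t_0(A+B(q))}W+h_1(y)+O(\delta)$$
in $C^{n+1}$, with $h_1=O(1)$. By (10) there is an $M_0$ such that every fixed ball $\|W\|\le M$ with $M\ge M_0$ is mapped into itself for large $L$.

Consider graphs $W=H(y)$ over $\Omega_{K+2}$ with $\|\partial_y^iH\|\le M_i$ for $0\le i\le n+1$. The map $y\mapsto y_1(y,H(y))$ is $O(\delta)$-close to the identity and equals the identity outside $\Omega_{K+1}$. It is therefore a diffeomorphism, and the image of the graph under $\Psi$ is a graph $\tilde H$. The chain rule and (10) give, for small $\delta$ and $i\geq1$,
$$\|\partial_y^i\tilde H\|\le\tfrac12M_i+P_i(M_0,\dots,M_{i-1}),$$
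with $P_i$ independent of $L$. Choosing $M_i=2P_i$ successively makes this class of graphs invariant. Furthermore,
$$\|W_1-\tilde H(y_1)\|\le\big(\tfrac14+C(1+M_1)\delta\big)\|W-H(y)\|\le\tfrac12\|W-H(y)\|.\tag{11}$$
So the graph transform is a contraction in the supremum norm. By interpolation, its fixed point $H$ is $C^n$ with the same bounds.

By (11), the graph of $H$ attracts exponentially and consists exactly of the points with a backward orbit in $\|W\|\le M$. Take $M$ so large that solutions starting in the ball of radius $M_0$ stay in the ball of radius $M$ up to time $t_0$. This characterization then shows that the graph is invariant under the flow of (7), under translations, and under relabelling.

Since $\dot w_{ij}=-w_{ij}$, bounded backward orbits have $w_{ij}=0$. The flow on the graph now follows from (6) and (8). Finally, the term $\delta^2H$ changes the tangent vectors $\hat\phi_{ij}$ only by $O(\delta)$, so $(p,X)$ are local coordinates for the states $V+\delta^2H$. We have proved the following.

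**Theorem 1.** *Assume (H1)–(H3), and fix $N\ge1$, $K$ and $n$. For all large $L$ and each $\mu$ with $|m|\le K$, equation (3) on the ring of length $NL$ has a locally invariant $2N$-dimensional $C^n$ manifold*
$$U=V(y)+\delta^2H(y),\qquad y\in\Omega_K,$$
*with $H$ bounded in $C^n$ uniformly in $L$. The flow on it is (2), with errors $O(\delta^2)$ in $\dot p_j$ and $O(\delta^3)$ in $\dot X_j$, measured in $C^n(\Omega_K)$. The flow respects translations and cyclic relabelling. Solutions starting within distance $\delta^2$ of the manifold approach it at an exponential rate independent of $L$, as long as $y$ stays in $\Omega_K$.*

Off the manifold, $\dot y$ differs from the reduced vector field by $O(\|W-H(y)\|)$, which decays exponentially. Hence equilibria and cycles of the reduced flow which are hyperbolic and attracting modulo translation are orbitally asymptotically stable solutions of (3). Unstable ones are unstable for (3). This is the meaning of stability below.

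## 4 Properties of the normal form

Let $\beta>0$, so that a pulse is slowed down by its predecessor, and let $K$ be large. Put $\varepsilon=\tau\delta=O(L\delta)$. In the slow time $\delta t$, the reduced flow is
$$\begin{aligned}
r_j'&=s_{j+1}-s_j+O(\delta),\\
s_j'&=m-Gs_j^2-e^{-r_j}(1+\varepsilon s_{j+1})+O(\delta),
\end{aligned}\qquad \sum_{j=1}^Nr_j=0.\tag{12}$$
As $L\to\infty$, the medium enters only through $G$.

### 4.1 Saddle-node bifurcation

Equally spaced trains have $r_j=0$ and $s_j=\bar s$. By symmetry the equations for $r_j$ then hold exactly, and the remaining equation is
$$m=1+G\bar s^2+\varepsilon\bar s+O(\delta).\tag{13}$$
We parametrize this branch by $b=2G\bar s$. The homogeneous mode has the eigenvalue
$$\lambda_0=-b-\varepsilon+O(\delta).$$
The branch has a single saddle-node, at $b=-\varepsilon+O(\delta)$, where
$$\alpha\mu_{SN}=-\beta e^{-kL}(1+O(\delta)).$$

For the modes $e^{ij\theta}$, with $\theta=2\pi l/N$ and $0<l<N$, put $\zeta=e^{i\theta}-1$. The linearization is
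$$J_\theta=\begin{pmatrix}0&\zeta\\1+\varepsilon\bar s&-b-\varepsilon e^{i\theta}\end{pmatrix}+O(\delta).\tag{14}$$
Its determinant tends to $-\zeta\ne0$. Hence no stationary symmetry breaking bifurcation occurs.

There are also no other travelling waves on the manifold. In the limit $L\to\infty$, an equilibrium of (12) has equal $s_j$, hence equal $r_j$, hence $r=0$. For large $L$ every equilibrium is therefore close to the homogeneous subspace. Since the $J_\theta$ are invertible, the implicit function theorem determines its inhomogeneous part uniquely, and by symmetry this part is zero.

### 4.2 Symmetry breaking Hopf bifurcation

In the limit $L\to\infty$, the eigenvalues of (14) solve
$$\lambda^2+b\lambda=\zeta.\tag{15}$$
For large $b$ the roots are close to $-b$ and $\zeta/b$, and both are stable. A root $\lambda=i\omega$ requires $\omega^2=1-\cos\theta$ and $b\omega=\sin\theta$, so that $|b|=\sqrt2\,|\cos(\theta/2)|$. At each such crossing,
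$$\mathrm{Re}\,\frac{d\lambda}{db}=-\frac{2\omega^2}{b^2+4\omega^2}<0.$$
As $b$ decreases, stability is therefore lost once and for all, in the modes $\theta=\pm2\pi/N$, at
$$b=\sqrt2\cos\frac\pi N,\qquad\omega=\sqrt2\sin\frac\pi N.\tag{16}$$

For $N\ge3$ the critical pair is simple, all other eigenvalues are stable, and $dm/db\ne0$. The transversal crossing thus persists for large $L$, with corrections $O(L\delta)$. The case $N=2$ is treated in Section 4.4.

If instead $\beta<0$, the right-hand side of (15) is $-\zeta$. There are then no imaginary roots, and one root is unstable for large $b$ and hence for all $b$. All these trains with $N\ge2$ are unstable.

### 4.3 Character of the Hopf bifurcation

Let $N\ge3$, $\theta=2\pi/N$, and let $b,\omega$ be given by (16). Then
$$\zeta=-\omega^2+ib\omega,\qquad|\zeta|^2=2\omega^2,\qquad\zeta^2=-2\omega^2(1+\zeta).$$
With $\tilde s_j=s_j-\bar s$, the limit system is
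$$r_j'=\tilde s_{j+1}-\tilde s_j,\qquad \tilde s_j'=-b\tilde s_j+r_j-G\tilde s_j^2-\tfrac12r_j^2+\tfrac16r_j^3+\dots$$
We compute the Hopf normal form $Z'=i\omega Z+\Gamma|Z|^2Z$ in the standard way [16]. On the centre manifold,
$$\binom{r_j}{\tilde s_j}=\left[\binom{\zeta}{i\omega}Ze^{ij\theta}+\binom{\zeta(\zeta+2)}{2i\omega}B_2Z^2e^{2ij\theta}+\text{c.c.}\right]+\binom0{B_0}|Z|^2+\dots$$

At second order,
$$bB_0=-2G\omega^2-|\zeta|^2,\qquad[-4\omega^2+2ib\omega-\zeta(\zeta+2)]\,B_2=G\omega^2-\tfrac12\zeta^2.$$
The bracket equals $2\omega^2\zeta$, so
$$B_0=-\frac{2\omega^2(G+1)}b,\qquad B_2=\frac{G+1+\zeta}{2\zeta}.$$

At third order, the coefficient of $|Z|^2Ze^{ij\theta}$ in the nonlinearity is
$$\begin{aligned}
\mathcal N&=-2iG\omega B_0-4G\omega^2B_2-|\zeta|^2(\zeta+2)B_2+\tfrac12|\zeta|^2\zeta\\
&=\omega^2(G+1)\Big[\frac{4iG\omega}b-\frac{2(G+1)}\zeta-3\Big]\\
&=\omega^2(G+1)\Big[G-2+i\Big(\frac{4G\omega}b+\frac{(G+1)b}\omega\Big)\Big],
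\end{aligned}$$
where we used $-2/\zeta=1+ib/\omega$. Projection with the left eigenvector $(1,i\omega)$ gives $\Gamma=\mathcal N/(b+2i\omega)$, and therefore
$$\mathrm{Re}\,\Gamma=G(G+1)\,\frac{\omega^2(3b^2+8\omega^2)}{b\,(b^2+4\omega^2)}.\tag{17}$$
The coefficient $\Gamma$ depends continuously on the vector field in $C^3$. For $G\ne-1$ its real part thus has the same sign for (12) when $L$ is large.

The factor $G+1$ admits an independent check. For $G=-1$, the substitution $Y_j=e^{-q_j}$ turns the limit system into the linear equation $Y_j''=-mY_j+Y_{j+1}$.

### 4.4 Two pulses

For $N=2$ the threshold (16) coincides with the saddle-node, and the term in $\varepsilon$ decides which comes first. Assume $\tau>0$, so that $\varepsilon/\delta\to+\infty$.

The real matrix $J_\pi$ has determinant $2+o(1)$ and trace $-b+\varepsilon+O(\delta)$. A transversal Hopf bifurcation occurs at $b=\varepsilon+O(\delta)$. There $\lambda_0=-2\varepsilon+O(\delta)<0$, so it precedes the saddle-node. From (13),
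$$\alpha(\mu_{SN}-\mu_H)=\frac{\tau^2\delta^4}{g}\,\big(1+O(L^{-1})\big).\tag{18}$$

Put $r=r_1$, $\Delta=s_2-s_1$ and $\Sigma=(s_1+s_2)/2-\bar s$. At the Hopf point, up to terms which tend to zero in $C^3$,
$$r'=\Delta,\qquad\Delta'=-2\sinh r-2G\Sigma\Delta,\qquad\Sigma'=\lambda_0\Sigma-G\Sigma^2-\tfrac14G\Delta^2+1-\cosh r.$$
By symmetry, $\lambda_0$ is the exact coefficient of $\Sigma$ in the last equation.

In the computation of $\Gamma$, the only unbounded quantity as $L\to\infty$ is $1/\lambda_0$. It enters through the mean of $\Sigma$. With $r=Z+\bar Z$ and $\omega=\sqrt2$, this mean is $(G+1+o(1))|Z|^2/\lambda_0$. The term $-2G\Sigma\Delta$ contributes $-G\Sigma Z$ to $Z'$, so
$$\mathrm{Re}\,\Gamma=\frac{G(G+1)+o(1)}{2\varepsilon}.$$
The sign is the same as in (17). We collect the results of this section.

**Theorem 2.** *Assume (H1)–(H3) and $\beta>0$. Fix $N\ge2$, and if $N=2$ assume $k_c<0$. For all large $L$ the following hold for (3).*

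1. *The travelling waves on the manifold of Theorem 1 form a single branch of equally spaced trains, with one saddle-node and no pitchfork bifurcation.*
2. *Along this branch the train is stable for $b>b_H$ and unstable for $b<b_H$, where $b_H=\sqrt2\cos(\pi/N)+O(L\delta)$. At $b_H$, before the saddle-node, it undergoes a Hopf bifurcation with wavenumber $2\pi/N$. The parameter value and angular frequency are*
$$\alpha\mu_H=-\beta e^{-kL}\Big(1+\frac{\cos^2(\pi/N)}{2G}+O(L\delta)\Big),\qquad \omega_H=\sqrt2\,\delta\sin\frac\pi N+O(L\delta^2).$$
3. *If $G>0$ or $G<-1$, the bifurcation is subcritical and the bifurcating modulated trains are unstable. If $-1<G<0$, it is supercritical and they are stable.*

The isolated pulse obeys $\dot X=-\alpha\mu-gX^2$ at leading order. So $G>0$ means that the faster of the two pulses meeting at the saddle-node is the stable one. In this familiar situation the Hopf bifurcation is subcritical for every $N\ge2$.

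## 5 Determination of the parameters of the normal form

### 5.1 Relation to the delay equation

The coefficients are given by (5) and require no fitting. Consider the modified Barkley model of [1],
$$u_t=Du_{xx}+u(1-u)(u-u_s-v),\qquad v_t=\epsilon(u-av),$$
with $\mu=\epsilon-\epsilon_c$. Here $k=\epsilon_ca/c_0$, and $\tau=L/c_0$ is the travel time used in [1]. Assumption (H1) reduces to $\frac94Dk^2+\frac32\epsilon_ca<u_s$. In terms of the critical pulse $(u,v)$,
$$\alpha=-\int\psi_1^v\,(u-av)\,d\xi,\qquad\beta=\frac{\epsilon_c}{c_0}\int ue^{-k\xi}d\xi\int\psi_1^u\,u(1-u)e^{k\xi}d\xi.$$

For $\beta,\tau>0$, freezing $p_{j+1}-p_j=L$ in (2) gives (1) with
$$\hat\mu=\alpha\mu,\qquad\hat\beta=\tau\delta^2,\qquad\hat\gamma=\frac1{k\tau},\qquad\gamma_1=0.$$
Evaluating $X_{j+1}$ at $t-\tau$ instead of $t$ changes the equation only by $O(L^2\delta^4)$. For $N=1$ the spacing is indeed fixed, and Theorem 1 justifies (1) to this order.

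For $N\ge2$, freezing discards a term of order $\delta^2$ while keeping one of order $L\delta^3$. This is the origin of the pitchfork in (1), which [1] locates at a distance $\hat\beta^2/g$ from the saddle-node. By (18), this is the correct distance for two pulses, but the bifurcation there is a slow Hopf bifurcation. For $N\ge3$ the distance is of order $e^{-kL}$, far larger than $\hat\beta^2/g\sim L^2e^{-2kL}$.

### 5.2 Media with prescribed $G$

We start from the FitzHugh-Nagumo equations, with $0<a<\frac12$ and small $\gamma,\epsilon>0$. They have a fast pulse $(u_*,v_*)$ of speed $c_0$. Its zero eigenvalue is simple and the remaining spectrum is strictly stable [17,18]. The linearized semigroup decays exponentially in $H^1$ on the complement of the translation mode [19]. We add two components:
$$\begin{aligned}
u_t&=u_{xx}+u(1-u)(u-a)-v+z\,\Theta(u,\tilde v),\\
v_t&=\epsilon(u-\gamma v),\\
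\tilde v_t&=u^2-c_1\tilde v,\\
z_t&=z_{xx}+(c_2u^2-1)z+c_3\,\Theta(u,\tilde v)\,(\tilde v-\Upsilon(u))-u^2(\mu+c_4z^2).
\end{aligned}\tag{19}$$
The function $\Theta$ will vanish near the origin. For small $c_1>0$, (H1) then holds with $k=c_1/c_0$ and $k_c<0$. Set
$$\tilde v_*(\xi)=\frac1{c_0}\int_\xi^\infty e^{k(\xi-\xi')}u_*(\xi')^2\,d\xi'.$$

On a leading edge $\xi\ge\xi_1$, the function $u_*$ decreases exponentially to zero. There the curve $(u_*,\tilde v_*)$ is a graph $\tilde v=\Upsilon(u)$, and $\tilde v_*/u_*\to0$. For $\xi\le\xi_1$ we have $\tilde v_*\ge c|u_*|$ with some $c>0$. Points far out on the leading edge therefore have neighbourhoods which meet the curve only in this graph.

The $u$-component $\psi_*^u$ of the FitzHugh-Nagumo adjoint eigenfunction cannot vanish on an interval, by uniqueness for the adjoint equation. Choose such a point with $\psi_*^u\ne0$, and let $\Theta\ge0$ be a smooth bump of small support around it. Then
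$$Q=(u_*,v_*,\tilde v_*,0)$$
is a pulse of (19) at $\mu=0$ for all $c_2,c_3,c_4$. Its tail vector $\mathbf e$ has only a $\tilde v$-component $e_0>0$.

For $c_3=0$ the operator $\mathcal L$ is block triangular. Its diagonal blocks are the FitzHugh-Nagumo linearization, $c_0\partial_\xi-c_1$, and
$$\mathcal S=\partial_\xi^2+c_0\partial_\xi+c_2u_*^2-1.$$
Conjugation by $e^{c_0\xi/2}$ turns $\mathcal S$ into a Schrödinger operator with the same eigenvalues in $\mathrm{Re}\,\lambda>-1$. We can thus choose $c_2$ such that its principal eigenvalue is zero. This eigenvalue is simple, has a positive derivative in $c_2$, and has positive right and left eigenfunctions $\varphi$ and $\varphi^*$.

Since $\int\psi_*^u\,\Theta\,\varphi\,d\xi\ne0$, the two zero eigenvalues form a Jordan block. By triangularity, the rest of the spectrum of $e^{\mathcal L}$ lies strictly inside the unit circle. So (H2) holds, and $\psi_1^z$ and $\phi_1^z$ are nonzero multiples of $\varphi^*$ and $\varphi$.

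A small $c_3\ne0$ is a bounded perturbation of $\mathcal L$. By the implicit function theorem, we can adjust $c_2$ so that the trace of $\mathcal L$ on the two-dimensional critical subspace remains zero. Since $Q'$ stays in the kernel, both critical eigenvalues remain zero. The Jordan block and the decay on the complement persist by continuity, so (H2) still holds.

Formulas (5) now give
$$\alpha=\int\psi_1^zu_*^2\,d\xi,\qquad\beta=-c_3e_0\int\psi_1^z\,\Theta\,e^{k\xi}d\xi,\qquad g=g_0+c_4\int\psi_1^zu_*^2(\phi_1^z)^2d\xi,$$
with $g_0$ independent of $c_4$. For small $c_3$ all three integrals are nonzero by continuity. We choose the sign of $c_3$ so that $\beta>0$. The constant $c_4$ does not enter $Q$ or $\mathcal L$, and it can be used to give $g$ any value. This proves our last result.

**Theorem 3.** *For every $G\ne0$ there is a system (19) satisfying (H1)–(H3) with $\beta>0$, $k_c<0$ and $g/k=G$. In particular, there are excitable media which, for every $N\ge2$ and all sufficiently large $L$, support stable modulated $N$-pulse trains born in a supercritical Hopf bifurcation. There are others in which this bifurcation is subcritical for every $N\ge2$.*

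## 6 Summary and discussion

We have derived a normal form for pulse trains near propagation failure from the reaction-diffusion equations, with explicit coefficients and error bounds. At large wavelength this supplies the derivation asked for in [1,2], and it corrects the predicted scenario. The first instability of a train is oscillatory and has the longest wavelength that the ring admits. The alternating mode is the first to destabilize only when $N=2$.

For these trains we have also answered the question of criticality. The Hopf bifurcation is subcritical whenever the faster pulse is the stable one. It is not subcritical in all excitable media, and the supercritical range is $-1<G<0$.

Theorems 1 and 2 rest on assumptions about the isolated pulse. We have proved these for (19), but we have not verified (H2) and (H3) for the Barkley model. The theorems are also asymptotic in $L$ for fixed $N$. They do not contradict the simulations in [1], in which every second pulse dies at a particular finite wavelength, and they do not describe the final extinction of pulses.

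The Hopf bifurcation of a *single* pulse in (1) requires $\hat\beta\tau>1$, whereas $\hat\beta\tau=\varepsilon^2\to0$ here. That bifurcation and its Bogdanov-Takens point belong to rings of moderate length. Deriving them would require a different limit, in which the tail decays slowly compared with the other scales of the pulse.
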